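\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,array}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{lpthm}{Ledoit--P\'ech\'e's theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\um}{\underline m}
\newcommand{\hS}{\widehat\Sigma}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{The monotonicity problem for optimal nonlinear shrinkage and
stochastic ordering of eigenvector overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Ledoit--P\'ech\'e shrinkage function is strictly
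increasing on the limiting sample spectrum, for every aspect ratio and
every nondegenerate population spectrum. Thus the asymptotically optimal
rotation-equivariant covariance estimator for the Frobenius loss keeps the
sample eigenvalues in their original order. We also determine exactly which
reweightings of the limiting eigenvector overlaps are stochastically
increasing, and which shrinkers given by a ratio of two moments preserve
order. These include the optimal shrinkers for Stein's loss and for the
inverse quadratic loss. The optimal shrinker for the quadratic loss can
reverse the order, and we give an explicit example.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Nonlinear shrinkage and the order of the eigenvalues}
Let
\[
S=\frac1n\Sigma^{1/2}XX^*\Sigma^{1/2}
\]
be a $p\times p$ sample covariance matrix, with eigenvalues $l_i$ and
orthonormal eigenvectors $u_i$. The entries of the $p\times n$ matrix $X$
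are independent and identically distributed, with mean zero, variance one
and uniformly bounded twelfth moment. The population covariance $\Sigma$ has
eigenvalues $t_j\in[h_1,h_2]\subset(0,\infty)$ and orthonormal eigenvectors
$v_j$. We assume that $p/n\to c>0$ and that the empirical law of the $t_j$
converges to $H$. We call $H$ \emph{nondegenerate} if it is not a point mass.

The empirical law of the $l_i$ converges almost surely to a law $F$
\cite{MP67,Sil95}. Its Stieltjes transform $m(z)=\int(x-z)^{-1}\dd F(x)$
satisfies
\begin{equation}\label{eq:mp}
m(z)=-\frac1z\int\frac{\dd H(t)}{1+t\um(z)},
\qquad
\um(z):=cm(z)-\frac{1-c}{z},
\end{equation}
in the upper half-plane $\C^+$, and has continuous boundary values on
$(0,\infty)$ \cite{SC95}. Let $\Lambda$ consist of all $\lambda>0$ with
$\Im m(\lambda)>0$, together with the point $0$ when $c>1$. Then
$F(\Lambda)=1$. For $\lambda>0$, put
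\begin{equation}\label{eq:xi}
\xi(\lambda)=\frac{\lambda}{|1-c-c\lambda m(\lambda)|^2}
=\frac1{\lambda|\um(\lambda)|^2},
\end{equation}
and for $c>1$ put $\xi(0)=1/((c-1)\um(0))$. For $\lambda\in\Lambda$, the
\emph{overlap law} $P_\lambda$ is defined by
\begin{equation}\label{eq:P}
\dd P_\lambda(t)=\frac{ct\dd H(t)}{\lambda|1+t\um(\lambda)|^2}
\quad(\lambda>0),
\qquad
\dd P_0(t)=\frac{c\dd H(t)}{(c-1)(1+t\um(0))}.
\end{equation}
It is a probability measure with mean $\xi(\lambda)$. The meaning of these
objects comes from the following result
\cite[Theorems~1.3 and~1.4 of the arXiv version]{LP11}.

\begin{lpthm}
Assume that $c\ne1$. Almost surely,
\[
\frac1p\sum_{i,j}|u_i^*v_j|^2\,\delta_{(l_i,t_j)}
\longrightarrow \dd P_\lambda(t)\dd F(\lambda),
\qquad
\frac1p\sum_i(u_i^*\Sigma u_i)\,\delta_{l_i}
\longrightarrow \xi(\lambda)\dd F(\lambda)
\]
in the sense of weak convergence.
\end{lpthm}

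Among the matrices $\hS=\sum_i d_iu_iu_i^*$, the Frobenius distance to
$\Sigma$ is smallest for $d_i=u_i^*\Sigma u_i$. Hence $l_i\mapsto\xi(l_i)$ is
the asymptotically optimal correction of the sample eigenvalues. It is the
target of the nonlinear shrinkage estimators of Ledoit and Wolf
\cite{LW12,LW20} and of the rotationally invariant estimators surveyed by
Bun, Bouchaud and Potters~\cite{BBP17}.

The question whether corrected eigenvalues should keep their order goes back
to Stein~\cite{Ste86}, who added an isotonizing step to his estimator. For
Gaussian samples and Stein's loss, Sheena and Takemura~\cite{ST92} proved
that equivariant estimators which violate the order are inadmissible. For
the Frobenius loss, order preservation has served as a working assumption.
In \cite{BBP17} the cleaned eigenvalues are sorted, in the expectation that
the limiting function is monotone. Bartz~\cite{Bar16} uses isotonic
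regression, as do Xie and Johnstone~\cite{XJ26} in a more general model.

The expectation can be checked when $\xi$ is explicit. This is so for the
spiked model~\cite{DGJ18}, and for inverse Wishart populations, where $\xi$
is affine~\cite{BBP17}. In general, \eqref{eq:xi} involves the density of $F$
and its Hilbert transform. Both may oscillate, and $\supp F$ may have many
components. We know of no published answer to the following question.

\begin{prob}\label{prob:main}
Is $\xi$ increasing on the limiting sample spectrum for every $c$ and $H$?
\end{prob}

Our first theorem answers Problem~\ref{prob:main} affirmatively. It compares
points in different components of the spectrum as well, and includes the
null eigenvalues. Write $\Lambda^*=\Lambda\cup(\supp F\cap(0,\infty))$.

\begin{thm}\label{thm:frobenius}
Let $c>0$, and let $H$ be a probability measure on
$[h_1,h_2]\subset(0,\infty)$. For all $\lambda_1<\lambda_2$ in $\Lambda^*$,
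\begin{equation}\label{eq:slope}
\xi(\lambda_2)-\xi(\lambda_1)\ge
\frac{c\,h_1^4\Var(H)}{(1+\sqrt c)^4\,h_2^6}\,(\lambda_2-\lambda_1).
\end{equation}
In particular, $\xi$ is strictly increasing on $\Lambda^*$ if $H$ is
nondegenerate. If in addition $c\le1$, then $\xi$ is strictly increasing on
all of $(0,\infty)$.
\end{thm}

The last assertion covers the use of \eqref{eq:xi} for outlying eigenvalues.
If $H$ is a point mass, then $\xi$ is constant on $\Lambda^*$. The proof is
elementary and has three steps.
\begin{itemize}
\item By taking imaginary parts in \eqref{eq:mp}, we attach to each
$\lambda\in\Lambda$ a monic quadratic $D_\lambda$ which satisfies two
integral identities.
\item The difference of two such quadratics is affine. The first identity
locates its zero, and the second determines its slope.
\item This expresses every increment of $\xi$ as a covariance of two
monotone functions.
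\end{itemize}

\subsection{Other loss functions and stochastic ordering of the overlaps}
Ledoit and Wolf~\cite{LW21} derived the optimal shrinkers for a larger family
of losses; see also Ding, Li and Yang~\cite{DLY24}. In each case the best
$d_i$ is a mean of the population eigenvalues with weights $|u_i^*v_j|^2$,
and the limiting shrinker is the same mean taken under $P_\lambda$. Apart
from the geometric mean, these shrinkers have the form
\begin{equation}\label{eq:gini}
\xi_{a,b}(\lambda)=
\left(\frac{\int t^b\dd P_\lambda(t)}{\int t^a\dd P_\lambda(t)}\right)^{1/(b-a)},
\qquad a<b,\quad\lambda\in\Lambda.
\end{equation}
For example, $\xi_{0,1}=\xi$.

\begin{prob}\label{prob:losses}
For which $a<b$ is $\xi_{a,b}$ nondecreasing for every $c$ and $H$?
\end{prob}

Theorem~\ref{thm:gini} below solves Problem~\ref{prob:losses}.
Table~\ref{tab:losses} lists the outcome for the standard losses.

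\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Loss & Limiting shrinker & Always ordered & Reference\\
\hline
Frobenius, $\|\hS-\Sigma\|_F^2$
 & $\xi_{0,1}$ & yes & Theorem~\ref{thm:frobenius}\\
\hline
Inverse Stein, $\tr(\hS^{-1}\Sigma)-\log\det(\hS^{-1}\Sigma)-p$
 & $\xi_{0,1}$ & yes & Theorem~\ref{thm:frobenius}\\
\hline
Stein, $\tr(\Sigma^{-1}\hS)-\log\det(\Sigma^{-1}\hS)-p$
 & $\xi_{-1,0}$ & yes & Theorem~\ref{thm:gini}\\
\hline
Inverse Frobenius, $\|\hS^{-1}-\Sigma^{-1}\|_F^2$
 & $\xi_{-1,0}$ & yes & Theorem~\ref{thm:gini}\\
\hline
Symmetrized Stein, $\tr(\Sigma^{-1}\hS+\hS^{-1}\Sigma)-2p$
 & $\xi_{-1,1}$ & yes & Theorem~\ref{thm:gini}\\
\hline
Square root, $\|\hS^{1/2}-\Sigma^{1/2}\|_F^2$
 & $\xi_{0,1/2}$ & yes & Theorem~\ref{thm:gini}\\
\hline
Log-Euclidean, $\|\log\hS-\log\Sigma\|_F^2$
 & $\exp\int\log t\dd P_\lambda$ & yes & Theorem~\ref{thm:overlap}\\
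\hline
Inverse quadratic, $\|\hS^{-1}\Sigma-I\|_F^2$
 & $\xi_{1,2}$ & yes & Theorem~\ref{thm:gini}\\
\hline
Quadratic, $\|\Sigma^{-1}\hS-I\|_F^2$
 & $\xi_{-2,-1}$ & no & Theorem~\ref{thm:gini}\\
\hline
\end{tabular}
\medskip
\caption{Order preservation by the asymptotically optimal shrinkers.}
\label{tab:losses}
\end{table}

The positive entries come from an ordering of the overlap laws themselves.
For a continuous function $g:(0,\infty)\to(0,\infty)$, define
\[
\dd P^g_\lambda=\frac{g\dd P_\lambda}{\int g\dd P_\lambda}.
\]
This family is \emph{stochastically increasing} if
$\lambda\mapsto\int f\dd P_\lambda^g$ is nondecreasing on $\Lambda$ for every
nondecreasing $f:(0,\infty)\to\mathbb R$. In the next two theorems, $H$
ranges over the probability measures with compact support in $(0,\infty)$.

\begin{thm}\label{thm:overlap}
Let $g:(0,\infty)\to(0,\infty)$ be continuous. The following are equivalent.
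\begin{enumerate}
\item[(i)] For every $c>0$ and every $H$, the family
$(P_\lambda^g)_{\lambda\in\Lambda}$ is stochastically increasing.
\item[(ii)] The function $g(t)$ is nondecreasing and $g(t)/t$ is
nonincreasing.
\end{enumerate}
If these conditions hold, $H$ is nondegenerate and $f$ is strictly
increasing, then $\int f\dd P_\lambda^g$ is strictly increasing on $\Lambda$.
\end{thm}

\begin{thm}\label{thm:gini}
Let $a<b$ be real. Then $\xi_{a,b}$ is nondecreasing on $\Lambda$ for every
$c>0$ and every $H$ if and only if
\[
[a,b]\cap[0,1]\ne\varnothing .
\]
In that case it is strictly increasing whenever $H$ is nondegenerate.
\end{thm}

\begin{rem}
Take $g=1$ in Theorem~\ref{thm:overlap}, with $c\ne1$ and $H$ nondegenerate.
Let $f$ be continuous and strictly increasing. Let
$I_1,I_2\subset(0,\infty)$ be disjoint compact intervals of positive
$F$-measure, with $I_1$ to the left of $I_2$. By Ledoit--P\'ech\'e's theorem,
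almost surely for all large $p$, the average of $u_i^*f(\Sigma)u_i$ over
$l_i\in I_1$ is smaller than its average over $l_i\in I_2$. No Gaussian
assumption is needed. Our theorems concern the limit, and do not assert that
the individual random numbers $u_i^*\Sigma u_i$ are ordered.
\end{rem}

\subsection{Organization of this paper}
Section~\ref{sec:identity} proves the two-point identity on which all three
theorems rest, and constructs the populations used for counterexamples.
Sections~\ref{sec:frobenius} and~\ref{sec:overlap} prove
Theorems~\ref{thm:frobenius} and~\ref{thm:overlap}. Section~\ref{sec:gini}
proves Theorem~\ref{thm:gini} and gives an explicit example for the
quadratic loss.

\section{A two-point identity}\label{sec:identity}

The function $\um$ is the Stieltjes transform of the probability measure
$\underline F=(1-c)\delta_0+cF$. We use the following known facts.

\begin{lem}[{\cite{SC95}; see also \cite[Section~1.1]{LP11}}]\label{lem:sc}
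The function $\um$ extends continuously to $\C^+\cup(0,\infty)$, and $F$ has
the density $\pi^{-1}\Im m$ on $(0,\infty)$. If $c>1$, then $\underline F$
has no mass near zero, so that $\um$ is analytic at $0$ and $\um(0)>0$. If
$\lambda>0$ lies outside $\supp F$, then $\um(\lambda)\ne0$ and
$-1/\um(\lambda)\notin\supp H$.
\end{lem}

Equation~\eqref{eq:mp} is equivalent to
\[
-z\um(z)=1-c\int\frac{t\um(z)}{1+t\um(z)}\dd H(t).
\]
Hence $\um$ has no zero on $(0,\infty)$, and $\xi$ is continuous there. Put
\[
\dd M(t)=ct^2\dd H(t),\qquad \omega(z)=-1/\um(z).
\]
Then $\omega$ maps $\C^+$ into $\C^+$, and the equation becomes
$Z(\omega(z))=z$, where
\begin{equation}\label{eq:Z}
Z(w)=w\left(1+\int\frac{\dd M(t)}{t(w-t)}\right)
=w+\int\frac{\dd M(t)}t+\int\frac{\dd M(t)}{w-t}.
\end{equation}
For $w\in\C^+$, the two expressions in \eqref{eq:Z} give
\begin{equation}\label{eq:imaginary}
\frac{\Im Z(w)}{\Im w}=1-\int\frac{\dd M(t)}{|w-t|^2},
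\qquad
\frac{\Im(Z(w)/w)}{\Im w}=-\int\frac{\dd M(t)}{t|w-t|^2}.
\end{equation}
Describing the spectrum by the curve on which the first expression vanishes
is standard. It is used by Silverstein and Choi~\cite{SC95} and, for
semicircular noise, by Biane~\cite{Bia97}. We shall compare two different
points of this curve. For $\lambda\in\Lambda$, define
\[
D_\lambda(t)=|t-\omega(\lambda)|^2\quad(\lambda>0),
\qquad
D_0(t)=t\,(t-\omega(0)).
\]
Since $\omega(0)<0$ when $c>1$, each $D_\lambda$ is a monic quadratic which
is positive on $(0,\infty)$.

\begin{lem}\label{lem:one-point}
For every $\lambda\in\Lambda$,
\begin{equation}\label{eq:one-point}
\int\frac{\dd M}{D_\lambda}=1,\qquad
\int\frac{\dd M}{tD_\lambda}=\frac1{\xi(\lambda)},\qquad
D_\lambda(0)=\lambda\xi(\lambda),\qquad
\dd P_\lambda=\xi(\lambda)\frac{\dd M}{tD_\lambda}.
\end{equation}
In particular, $P_\lambda$ is a probability measure with mean
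$\xi(\lambda)\in[h_1,h_2]$. Moreover,
\begin{equation}\label{eq:D-bound}
D_\lambda(t)\le(1+\sqrt c)^2h_2^2,\qquad h_1\le t\le h_2.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda>0$ and $w=\omega(\lambda)$. Then $w\in\C^+$, and $Z(w)=\lambda$
by continuity. By \eqref{eq:xi}, $\xi(\lambda)=|w|^2/\lambda$, which is the
third identity. The first two follow from \eqref{eq:imaginary}, because
$\Im(\lambda/w)=-\lambda\Im w/|w|^2$. The fourth is a restatement of
\eqref{eq:P}. The total mass of $M$ is at most $ch_2^2$, so the first
identity provides $t_0\in[h_1,h_2]$ with $|t_0-w|\le\sqrt c\,h_2$. The
triangle inequality now gives \eqref{eq:D-bound}.

Let $\lambda=0$, so that $c>1$, and put $r=-\omega(0)>0$. Then
$\xi(0)=r/(c-1)$, and the equation $Z(-r)=0$ reads
\[
c\int\frac{t}{t+r}\dd H(t)=1.
\]
This is the first identity. Subtracting it from $c\int\dd H=c$ gives
$cr\int(t+r)^{-1}\dd H=c-1$, which is the second. The other two are immediate
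from the definitions. Finally, $1\le ch_2/(h_2+r)$, so
$D_0(t)\le h_2(h_2+r)\le ch_2^2$ on $[h_1,h_2]$.
\end{proof}

Fix $\lambda_1,\lambda_2\in\Lambda$ and abbreviate $D_j=D_{\lambda_j}$. Define
\begin{equation}\label{eq:rho}
K=\int\frac{\dd M}{D_1D_2},\qquad
\dd\rho=\frac{\dd M}{KD_1D_2},\qquad
\tau=\int t\dd\rho(t).
\end{equation}
Thus $\rho$ is a probability measure with the same support as $H$, and
$\tau\in[h_1,h_2]$. For a continuous function $g$ on $(0,\infty)$, write
\[
N_j(g)=\int\frac{g(t)}{tD_j(t)}\dd M(t),
\qquad
\Cov_\rho(g,t)=\int g(t)(t-\tau)\dd\rho(t).
\]
Replacing $g(t)$ by $g(t)-g(\tau)$ shows that this covariance is nonnegative
for nondecreasing $g$ and nonpositive for nonincreasing $g$.

\begin{lem}[Two-point identity]\label{lem:two-point}
There is a real number $\kappa$ such that $D_2(t)-D_1(t)=\kappa(\tau-t)$, and
\begin{equation}\label{eq:kappa}
\lambda_2-\lambda_1=\kappa KD_1(\tau).
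\end{equation}
For every continuous $g$,
\begin{align}
N_2(g)-N_1(g)&=\kappa K\Cov_\rho(g/t,t),\label{eq:infinity}\\
D_2(0)N_2(g)-D_1(0)N_1(g)
&=\kappa K\left(\tau\Cov_\rho(g,t)+D_1(\tau)\int g\dd\rho\right).
\label{eq:origin}
\end{align}
\end{lem}

\begin{proof}
Both quadratics are monic, so $D_2-D_1$ is affine. By \eqref{eq:one-point},
\[
K\int(D_2-D_1)\dd\rho=\int\frac{\dd M}{D_1}-\int\frac{\dd M}{D_2}=0.
\]
Therefore $D_2-D_1$ vanishes at $\tau$, which defines $\kappa$. It follows
that $D_2^{-1}-D_1^{-1}=\kappa(t-\tau)/(D_1D_2)$. Integration against
$(g/t)\dd M$ gives \eqref{eq:infinity}.

Write $D_1(t)=t^2+\alpha t+\beta$. Then
\begin{align*}
D_2(0)D_1(t)-D_1(0)D_2(t)
&=\kappa\tau D_1(t)-\kappa\beta(\tau-t)\\
&=\kappa t(\tau t+\alpha\tau+\beta)
=\kappa t\bigl(\tau(t-\tau)+D_1(\tau)\bigr).
\end{align*}
Integration against $g\dd M/(tD_1D_2)$ gives \eqref{eq:origin}. By
\eqref{eq:one-point}, $D_j(0)N_j(1)=\lambda_j$. Thus \eqref{eq:kappa} is the
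case $g=1$ of \eqref{eq:origin}.
\end{proof}

For the counterexamples we run this construction backwards. Every nonzero
finite positive measure $M$ with compact support in $(0,\infty)$ comes from
a unique pair $(c,H)$, namely $c=\int t^{-2}\dd M$ and
$\dd H=\dd M/(ct^2)$.

\begin{lem}\label{lem:converse}
If $w\in\C^+$ and $\int|w-t|^{-2}\dd M(t)=1$, then $w=\omega(\lambda)$ for
some positive $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
By the two identities in \eqref{eq:imaginary}, $\lambda=Z(w)$ is real and
positive. For $s>0$ put $w_s=w+is$. Then $\int|w_s-t|^{-2}\dd M<1$, so
$z_s=Z(w_s)\in\C^+$. The point $\widetilde w_s=\omega(z_s)\in\C^+$ also
satisfies $Z(\widetilde w_s)=z_s$, and hence
$\int|\widetilde w_s-t|^{-2}\dd M<1$. By \eqref{eq:Z},
\[
0=Z(w_s)-Z(\widetilde w_s)
=(w_s-\widetilde w_s)
\left(1-\int\frac{\dd M(t)}{(w_s-t)(\widetilde w_s-t)}\right).
\]
The integral has modulus less than one by the Cauchy--Schwarz inequality.
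Thus $\um(z_s)=-1/w_s$. Letting $s\downarrow0$ and using Lemma~\ref{lem:sc},
we get $\um(\lambda)=-1/w\in\C^+$, as required.
\end{proof}

\begin{lem}\label{lem:realization}
Let $\rho$ be a probability measure with compact support in $(0,\infty)$ and
mean $\tau$, and let $\varepsilon>0$. There are $c$, $H$ and
$\lambda_1<\lambda_2$ in $\Lambda$ such that $\rho$ is the measure in
\eqref{eq:rho} and
\[
D_1(t)=(t-\tau)^2+\varepsilon^2,\qquad
D_2(t)=D_1(t)+\varepsilon(\tau-t).
\]
For these data, $\kappa=\varepsilon$, $K^{-1}=\int D_1\dd\rho$, and
\begin{equation}\label{eq:realization}
N_1(g)=K\int\frac{gD_2}{t}\dd\rho,\qquad
N_2(g)=K\int\frac{gD_1}{t}\dd\rho.
\end{equation}
\end{lem}

\begin{proof}
The two quadratics are $|t-w_j|^2$, with $w_1=\tau+i\varepsilon$ and
$w_2=\tau+\varepsilon(1+i\sqrt3)/2$. They have the same integral $K^{-1}$
with respect to $\rho$. Set $\dd M=KD_1D_2\dd\rho$. Then $\int\dd M/D_j=1$
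for $j=1,2$, and Lemma~\ref{lem:converse} provides $\lambda_j\in\Lambda$ with
$\omega(\lambda_j)=w_j$. Since $\kappa=\varepsilon>0$,
equation~\eqref{eq:kappa} gives $\lambda_1<\lambda_2$. The remaining
assertions follow from the definition of $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:frobenius}}\label{sec:frobenius}

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
We first treat points of $\Lambda$, and then the rest of the half-line.

\medskip
\noindent\emph{Step 1: The sign of an increment.}
Let $\lambda_1<\lambda_2$ lie in $\Lambda$, and write $\xi_j=\xi(\lambda_j)$.
By \eqref{eq:kappa}, $\kappa>0$. Since $N_j(1)=1/\xi_j$,
equation~\eqref{eq:infinity} with $g=1$ gives
\begin{equation}\label{eq:increment}
\frac1{\xi_1}-\frac1{\xi_2}
=\kappa K\int\left(\frac1\tau-\frac1t\right)(t-\tau)\dd\rho
=\frac{c\kappa}{\tau}\int\frac{t(t-\tau)^2}{D_1(t)D_2(t)}\dd H(t).
\end{equation}
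Hence $\xi_2\ge\xi_1$.

\medskip
\noindent\emph{Step 2: The uniform bound.}
By \eqref{eq:one-point} and Step~1,
\[
\kappa\tau=D_2(0)-D_1(0)=\lambda_2\xi_2-\lambda_1\xi_1
\ge h_1(\lambda_2-\lambda_1).
\]
We insert this and \eqref{eq:D-bound} in \eqref{eq:increment}. Since
$\xi_1\xi_2\ge h_1^2$, $\tau\le h_2$ and $\int(t-\tau)^2\dd H\ge\Var(H)$, we
obtain
\[
\xi_2-\xi_1\ge h_1^2\cdot\frac{ch_1(\lambda_2-\lambda_1)}{h_2^2}
\cdot\frac{h_1\Var(H)}{(1+\sqrt c)^4h_2^4}.
\]
This is \eqref{eq:slope} on $\Lambda$. By Lemma~\ref{lem:sc}, every point of
$\supp F\cap(0,\infty)$ is a limit of points of $\Lambda$. The continuity of
$\xi$ on $(0,\infty)$ extends the inequality to $\Lambda^*$.

\medskip
\noindent\emph{Step 3: The complement of the spectrum.}
Assume that $c\le1$ and that $H$ is nondegenerate. Let $J$ be a component of
$(0,\infty)\setminus\supp F$. On $J$ the function $\omega$ is real analytic,
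avoids $\supp H\cup\{0\}$, and satisfies $\omega'=\um'/\um^2>0$. For
$\lambda\in J$ and $w=\omega(\lambda)$ we therefore have $Z(w)=\lambda>0$ and
$Z'(w)>0$. If $w$ were negative, then
\[
\frac{Z(w)}w=1-c\int\frac{t}{t-w}\dd H(t)>0
\]
would give $Z(w)<0$. Thus $w>0$. Differentiating $Z(w)/w$ in \eqref{eq:Z}
yields
\[
Z(w)-wZ'(w)=w^2\int\frac{\dd M(t)}{t(w-t)^2}>0.
\]
Consequently $(Z(w)/w^2)'=(wZ'(w)-2Z(w))/w^3<0$. As
$1/\xi(\lambda)=Z(w)/w^2$, the function $\xi$ is strictly increasing on $J$,
and by continuity on its closure in $(0,\infty)$.

Now let $0<\lambda_1<\lambda_2$ be arbitrary. If $[\lambda_1,\lambda_2]$
misses $\supp F$, we are done. Otherwise let $x\le y$ be the first and last
points of $\supp F$ in this interval. Then
$\xi(\lambda_1)\le\xi(x)\le\xi(y)\le\xi(\lambda_2)$, and each inequality is
strict if its two arguments differ. Hence $\xi(\lambda_1)<\xi(\lambda_2)$.
\end{proof}

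\section{Proof of Theorem~\ref{thm:overlap}}\label{sec:overlap}

Let $\lambda_1<\lambda_2$ lie in $\Lambda$, and put
\[
Q(t)=N_2(g)D_2(t)-N_1(g)D_1(t).
\]
By \eqref{eq:one-point}, $\dd P^g_{\lambda_j}=g\dd M/(tD_jN_j(g))$. Therefore
\begin{equation}\label{eq:difference}
\dd P^g_{\lambda_2}-\dd P^g_{\lambda_1}
=-\frac{g(t)\,Q(t)}{t\,N_1(g)N_2(g)D_1(t)D_2(t)}\dd M(t).
\end{equation}
The coefficient of $t^2$ in $Q$ is given by \eqref{eq:infinity}, and $Q(0)$
is given by \eqref{eq:origin}. These two numbers control the sign changes
in \eqref{eq:difference}, which allows us to use the classical
single-crossing criterion; see Karlin and Novikoff~\cite{KN63}.

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
We prove the two implications in turn.

\medskip
\noindent\emph{Step 1: Sufficiency.}
Assume (ii). Since $\kappa>0$ and $g/t$ is nonincreasing,
\eqref{eq:infinity} shows that $Q$ is concave. Since $g$ is positive and
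nondecreasing, \eqref{eq:origin} gives $Q(0)>0$. The signed measure
\eqref{eq:difference} has total mass zero, so $Q$ has a zero
$t_*\in[h_1,h_2]$. By concavity, $Q>0$ on $[0,t_*)$ and $Q<0$ on
$(t_*,\infty)$. For nondecreasing $f$ it follows that
\[
\int f\dd P^g_{\lambda_2}-\int f\dd P^g_{\lambda_1}
=\int\bigl(f(t)-f(t_*)\bigr)
\bigl(\dd P^g_{\lambda_2}-\dd P^g_{\lambda_1}\bigr)\ge0.
\]
If $f$ is strictly increasing, the integrand with respect to $M$ is positive
for $t\ne t_*$. The inequality is then strict for nondegenerate $H$.

\medskip
\noindent\emph{Step 2: Necessity.}
Assume (i). Fix $0<x<y$ and $\varepsilon>0$. For $T>0$ and $0\le\eta<1$, put
\begin{equation}\label{eq:perturbation}
\rho_0=\tfrac12(\delta_x+\delta_y),\qquad
\rho_\eta=(1-\eta)\rho_0+\eta\delta_T.
\end{equation}
Apply Lemma~\ref{lem:realization} to $\rho_\eta$, and let $Q_\eta$ be the
resulting polynomial. For fixed $T$, \eqref{eq:realization} shows that
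$Q_\eta\to Q_0$ as $\eta\downarrow0$. The polynomial $Q_0$ does not depend on
$T$.

If $T>y$ and $\eta>0$, then $T$ is the largest atom of $H$. Stochastic
ordering gives $P^g_{\lambda_2}(\{T\})\ge P^g_{\lambda_1}(\{T\})$, that is,
$Q_\eta(T)\le0$. Hence $Q_0(T)\le0$ for every $T>y$, and the coefficient of
$t^2$ in $Q_0$ is nonpositive. By \eqref{eq:infinity},
\[
\frac{y-x}4\left(\frac{g(y)}y-\frac{g(x)}x\right)
=\Cov_{\rho_0}(g/t,t)\le0.
\]

If $T<x$, then $T$ is the smallest atom, and the same argument gives
$Q_0(T)\ge0$. Let $T\downarrow0$. Since $D_1(\tau)=\varepsilon^2$,
equation~\eqref{eq:origin} yields
\[
\frac{x+y}2\cdot\frac{y-x}4\bigl(g(y)-g(x)\bigr)
+\varepsilon^2\,\frac{g(x)+g(y)}2\ge0.
\]
As $\varepsilon>0$ is arbitrary, $g(x)\le g(y)$. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:gini}}\label{sec:gini}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:gini}]
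The position of $[a,b]$ relative to $[0,1]$ gives three cases.

\medskip
\noindent\emph{Case 1: There is $s\in[a,b]\cap[0,1]$.}
The weight $g(t)=t^s$ satisfies condition (ii) of
Theorem~\ref{thm:overlap}, and
\[
\xi_{a,b}(\lambda)^{b-a}
=\frac{\int t^{b-s}\dd P^g_\lambda}{\int t^{a-s}\dd P^g_\lambda}.
\]
The numerator is nondecreasing in $\lambda$ and the denominator is
nonincreasing. At least one of the exponents $b-s$ and $a-s$ is nonzero, so
the quotient is strictly increasing for nondegenerate $H$.

\medskip
In the other two cases we apply Lemma~\ref{lem:realization} to the measure
$\rho_\eta$ in \eqref{eq:perturbation}, with $x=1$ and $y=2$. Fix
$\gamma\in(a,b)$ and put $R_s=N_2(t^s)/N_1(t^s)$. Then
\[
\left(\frac{\xi_{a,b}(\lambda_2)}{\xi_{a,b}(\lambda_1)}\right)^{b-a}
=\frac{R_b}{R_a},
\]
so it suffices to arrange that $R_b<R_a$. A superscript $0$ marks the
quantities obtained from $\rho_0$. The factor $K$ in \eqref{eq:realization}
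cancels in $R_s$.

\medskip
\noindent\emph{Case 2: $1<a<b$.}
Take $\varepsilon=1$. Since $t^{a-1}$ is strictly increasing,
\eqref{eq:infinity} gives $R_a^0>1$. Let $\eta=T^{-1-\gamma}$ and
$T\to\infty$. Then $\eta T\to0$, so the coefficients of $D_j$ converge to
those of $D_j^0$. For $g=t^s$, the atom at $T$ contributes
\[
\eta T^{s-1}D_j(T)=T^{s-\gamma}(1+o(1))
\]
to each of the two integrals in \eqref{eq:realization}. This tends to
infinity for $s=b$ and to zero for $s=a$. Thus $R_b\to1$ and
$R_a\to R_a^0>1$.

\medskip
\noindent\emph{Case 3: $a<b<0$.}
Now $\Cov_{\rho_0}(t^b,t)<0$. Fix $\varepsilon$ so small that the right side
of \eqref{eq:origin} is negative for $\rho_0$ and $g=t^b$. This means that
\[
R_b^0<D_1^0(0)/D_2^0(0).
\]
Let $\eta=T^{1-\gamma}$ and $T\downarrow0$. Again $D_j\to D_j^0$. The atom at
$T$ contributes $T^{s-\gamma}D_2(T)$ to the first integral in
\eqref{eq:realization} and $T^{s-\gamma}D_1(T)$ to the second. These terms
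tend to infinity for $s=a$ and to zero for $s=b$. Thus
$R_a\to D_1^0(0)/D_2^0(0)$ and $R_b\to R_b^0$.

In both cases $R_b<R_a$ for a suitable $T$, which finishes the proof.
\end{proof}

\subsection{An explicit example for the quadratic loss}
Take
\[
M=\frac{17690\,\delta_1+130000\,\delta_{10}+130455\,\delta_{20}}{28152},
\qquad w_1=12+i,\qquad w_2=18+i.
\]
The population spectrum is $\{1,10,20\}$, and the aspect ratio is
$c=\int t^{-2}\dd M=0.686\ldots$. At the three atoms, $|t-w_1|^2$ takes the
values $122,5,65$, and $|t-w_2|^2$ takes the values $290,65,5$. Hence
\[
\frac{M}{|t-w_1|^2}
=\frac{145\,\delta_1+26000\,\delta_{10}+2007\,\delta_{20}}{28152},
\qquad
\frac{M}{|t-w_2|^2}
=\frac{61\,\delta_1+2000\,\delta_{10}+26091\,\delta_{20}}{28152}.
\]
Both are probability measures, so Lemma~\ref{lem:converse} gives
$w_j=\omega(\lambda_j)$ with $\lambda_j\in\Lambda$. By \eqref{eq:one-point},
$\lambda_1=14.65\ldots$ and $\lambda_2=18.07\ldots$, whereas
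\[
\xi_{-2,-1}(\lambda_1)=\frac{145+260+5.0175}{145+26+0.250875}>2.39,
\qquad
\xi_{-2,-1}(\lambda_2)=\frac{61+20+65.2275}{61+2+3.261375}<2.21.
\]
The optimal shrinker for the quadratic loss therefore reverses the order of
these two points of the sample spectrum.

\begin{thebibliography}{DGJ18}

\bibitem[Bar16]{Bar16}
D.~Bartz, \emph{Cross-validation based nonlinear shrinkage},
arXiv:1611.00798.

\bibitem[Bia97]{Bia97}
P.~Biane, \emph{On the free convolution with a semi-circular distribution},
Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem[BBP17]{BBP17}
J.~Bun, J.-P.~Bouchaud and M.~Potters, \emph{Cleaning large correlation
matrices: tools from random matrix theory}, Phys. Rep. \textbf{666} (2017),
1--109.

\bibitem[DLY24]{DLY24}
X.~Ding, Y.~Li and F.~Yang, \emph{Eigenvector distributions and optimal
shrinkage estimators for large covariance and precision matrices},
arXiv:2404.14751.

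\bibitem[DGJ18]{DGJ18}
D.~L.~Donoho, M.~Gavish and I.~M.~Johnstone, \emph{Optimal shrinkage of
eigenvalues in the spiked covariance model}, Ann. Statist. \textbf{46}
(2018), 1742--1778.

\bibitem[KN63]{KN63}
S.~Karlin and A.~Novikoff, \emph{Generalized convex inequalities},
Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem[LP11]{LP11}
O.~Ledoit and S.~P\'ech\'e, \emph{Eigenvectors of some large sample
covariance matrix ensembles}, Probab. Theory Related Fields \textbf{151}
(2011), 233--264; arXiv:0911.3010.

\bibitem[LW12]{LW12}
O.~Ledoit and M.~Wolf, \emph{Nonlinear shrinkage estimation of
large-dimensional covariance matrices}, Ann. Statist. \textbf{40} (2012),
1024--1060.

\bibitem[LW20]{LW20}
O.~Ledoit and M.~Wolf, \emph{Analytical nonlinear shrinkage of
large-dimensional covariance matrices}, Ann. Statist. \textbf{48} (2020),
3043--3065.

\bibitem[LW21]{LW21}
O.~Ledoit and M.~Wolf, \emph{Shrinkage estimation of large covariance
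matrices: keep it simple, statistician?}, J. Multivariate Anal. \textbf{186}
(2021), 104796.

\bibitem[MP67]{MP67}
V.~A.~Mar\v{c}enko and L.~A.~Pastur, \emph{Distribution of eigenvalues for
some sets of random matrices}, Math. USSR-Sb. \textbf{1} (1967), 457--483.

\bibitem[ST92]{ST92}
Y.~Sheena and A.~Takemura, \emph{Inadmissibility of non-order-preserving
orthogonally invariant estimators of the covariance matrix in the case of
Stein's loss}, J. Multivariate Anal. \textbf{41} (1992), 117--131.

\bibitem[Sil95]{Sil95}
J.~W.~Silverstein, \emph{Strong convergence of the empirical distribution of
eigenvalues of large dimensional random matrices}, J. Multivariate Anal.
\textbf{55} (1995), 331--339.

\bibitem[SC95]{SC95}
J.~W.~Silverstein and S.-I.~Choi, \emph{Analysis of the limiting spectral
distribution of large dimensional random matrices}, J. Multivariate Anal.
\textbf{54} (1995), 295--309.

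\bibitem[Ste86]{Ste86}
C.~Stein, \emph{Lectures on the theory of estimation of many parameters},
J. Soviet Math. \textbf{34} (1986), 1373--1403.

\bibitem[XJ26]{XJ26}
R.~Xie and I.~M.~Johnstone, \emph{Nonparametric shrinkage estimation of
high-dimensional variance component matrices}, arXiv:2610.33431.

\end{thebibliography}
\end{document}
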